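\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\VD}{\mathrm{VD}}
\newcommand{\SC}{\mathrm{SC}}

\title{Optimal Planar $k$ Nearest Neighbors Queries\\ under General Distance Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the \emph{$k$ nearest neighbors} problem in the plane for distance functions of constant description complexity such that every subset of them has a lower envelope of linear complexity. Examples are disjoint line segments, disks and convex polygons of constant size under the $L_p$ norms. The best data structure known in this setting, due to Liu, has $O(\log n+k)$ query time and expected $O(n\log n)$ preprocessing time, but needs $O(n\log\log n)$ space. Linear space was known for the Euclidean metric and, very recently, for additively weighted Euclidean distances and convex metrics. We achieve $O(n)$ space, worst-case $O(\log n+k)$ query time and expected $O(n\log n)$ preprocessing time in the whole general setting, with no additional assumption.

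The main tool is a \emph{block cover}, which stores almost every site a constant number of times and serves all large values of $k$ at once. We build it from planar separators in the lower envelopes of random samples. Its size is linear because, if many sites needed many copies, then some small subset of the sites would have a lower envelope with too many faces.
\end{abstract}

\section{Introduction}

The \emph{$k$ nearest neighbors} problem goes back to Shamos and Hoey~\cite{SH75}. We must preprocess $n$ sites in the plane so that, given a point $p$ and an integer $k$, the $k$ sites closest to $p$ can be reported quickly. The \emph{circular range query} problem asks instead for all sites within a given distance of $p$. For point sites in the Euclidean metric, both problems are solved optimally: $O(n)$ space and $O(n\log n)$ preprocessing time give a query time of $O(\log n)$ plus the output size~\cite{AC09,CT16}.

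For other sites and distance measures, one views the distance function of each site as a surface in $\R^3$, and a query asks for the $k$ lowest surfaces over $p$. The standard general setting~\cite{KMRSS20,Liu18,Liu22} assumes that the surfaces have constant description complexity and that the lower envelope of any $m$ of them has complexity $O(m)$. This paper shows that these assumptions already suffice for the Euclidean bounds, with randomized preprocessing.

\paragraph{Shallow Cuttings.}
A shallow cutting for a parameter $k$ covers the $k$ lowest levels of the arrangement by $O(n/k)$ cells, each of which meets $O(k)$ surfaces. Matou\v{s}ek~\cite{Mat92} introduced these cuttings for hyperplanes, and Chan~\cite{Chan00} turned the cells into vertical prisms, so that a query only needs to scan the list of one prism. The lists of one cutting take linear space, and the lists for all scales of $k$ take $O(n\log n)$ space. Afshani and Chan~\cite{AC09} reduced this to $O(n\log\log n)$ by keeping the lists for only $O(\log\log n)$ scales. They then reached $O(n)$ for planes by means of Matou\v{s}ek's shallow partition theorem.

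\paragraph{Generalization.}
Agarwal et~al.~\cite{AES99} extended shallow cuttings to surfaces, and Kaplan et~al.~\cite{KMRSS20} obtained a version with vertical prisms whose size is larger by a factor of $O(\log^2 n)$. Liu~\cite{Liu18} removed this factor and derived a data structure with $O(n\log\log n)$ space and $O(\log n+k)$ query time. The journal version~\cite{Liu22} lowers the expected preprocessing time to $O(n\log n)$. Linear space was left open, the obstacle being the lack of a shallow partition theorem for general surfaces. Very recently, Liu~\cite{Liu26} obtained linear space for two particular families, additively weighted Euclidean distances and convex metrics.

\paragraph{Other Related Results.}
Planar separators have been used for this problem before. Aggarwal et~al.~\cite{AHL90} applied them to compact higher-order Voronoi diagrams, and Chan and Tsakalidis~\cite{CT16} applied them to control the size of shallow cuttings. We also use random sample hierarchies in the style of~\cite{CS89,Chan00}, Chan's idea of setting aside the surfaces that have too many conflicts~\cite{Chan10}, and Afshani and Chan's reduction of a query to range reporting~\cite{AC09}.

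\subsection{Our Contributions}

\paragraph{Block Cover.}
We set aside $O(n/\log n)$ surfaces and arrange the others in a sequence in which each occurs $O(1)$ times. The sequence is cut into blocks of $b=\log^{O(1)}n$ entries. For every point and every sufficiently large $k$, those of the $k$ lowest surfaces that were not set aside lie in $O((k/b)\log^{42}n)$ blocks. The exponent $42$ does not depend on $b$. Hence, for large enough $b$, any range reporting structure with polynomially sublinear query time can search all these blocks in $O(k)$ time.

To build the sequence, we cut the plane recursively by separators in the lower envelopes of random samples. If the part of each surface below each sample envelope were connected, almost every surface would follow a single path in the resulting tree and could be stored once. In general this fails. For example, the distance to a site consisting of two points satisfies our assumptions and is small in two unrelated places. A surface may therefore branch at many depths of the tree. We store a new copy only when no existing copy can be reached cheaply. The heart of the paper is Theorem~\ref{thm-faces}, which shows that a constant number of copies suffices for almost all surfaces.

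\paragraph{$k$ Nearest Neighbors.}
The block cover yields a data structure with $O(n)$ space, worst-case $O(\log n+k)$ query time and expected $O(n\log n)$ preprocessing time (Theorem~\ref{thm-main}); see Table~\ref{tb-results}. This settles the question left open in~\cite{Liu18,Liu22}. The result applies to all the distance functions treated there. To our knowledge it is new already for disjoint line segments in the Euclidean metric. Since Voronoi regions need not be connected, it also applies to the $k$ \emph{farthest} of $n$ disjoint line segments~\cite{ADK06}. The structure consists of $O(n)$ real numbers and pointers and uses no bit packing.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Distance functions & Space & Preprocessing\\
\hline\hline
Euclidean, point sites~\cite{AC09,CT16} & $n$ & $n\log n$\\
General~\cite{Liu18} & $n\log\log n$ & expected $n\log^{O(1)}n$\\
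General~\cite{Liu22} & $n\log\log n$ & expected $n\log n$\\
Additively weighted, convex metrics~\cite{Liu26} & $n$ & expected $n\log n$\\
General (this paper) & $n$ & expected $n\log n$\\
\hline
\end{tabular}
\caption{Data structures with $O(\log n+k)$ query time.}\label{tb-results}
\end{table}

Section~\ref{sec-hierarchy} fixes the setting and builds the separator hierarchy. Section~\ref{sec-homes} decides where each surface is stored and bounds the number of copies. Section~\ref{sec-DS} assembles the data structure, Section~\ref{sec-algorithm} gives its construction algorithm, and Section~\ref{sec-conclusion} lists what remains open. Logarithms have base $2$, and $n$ is assumed to exceed a suitable constant.

\section{Separator Hierarchy}\label{sec-hierarchy}

We first state the assumptions on the surfaces. We then define a tree of nested planar domains, each with a list of surfaces. Finally, we bound the sizes of the tree and of its lists.

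\subsection{Distance Functions and Vertical Decomposition}\label{sub-setting}

Let $F$ be a set of $n$ continuous functions $\R^2\to\R$, which we identify with their graphs and call \emph{surfaces}. Each surface is semialgebraic of constant description complexity. It can thus be encoded by a constant number of real parameters so that ``$f(p)\le z$'' is a fixed semialgebraic condition on $(f,p,z)$. As in~\cite{KMRSS20,Liu18,Liu22}, the surfaces are in general position, and we work on a real RAM in which operations on a constant number of polynomials of constant degree take constant time.

For $X\subseteq F$, let $\E_X(p)=\min_{g\in X}g(p)$ be the lower envelope, with $\E_\emptyset=+\infty$. We assume that, for a known integer constant $C$, the envelope of every nonempty $X\subseteq F$ has at most $C|X|$ faces, edges and vertices. Let $\phi(f,X)$ be the number of connected components of the open set $\{f<\E_X\}=\{p: f(p)<\E_X(p)\}$. The assumption gives
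\begin{equation}\label{eq-faces}
\sum_{f\in X}\phi(f,X\setminus\{f\})\le C|X|\qquad\text{for all }X\subseteq F.
\end{equation}

Let $\VD(R)$ be the vertical decomposition of the $xy$-projection of $\E_R$ into closed pseudo-trapezoids, called \emph{cells}. The only cell of $\VD(\emptyset)$ is $\R^2$. Over a cell $\Delta$ the envelope coincides with a single function $g_\Delta$, and a surface $f$ \emph{conflicts with} $\Delta$ if $f(p)<g_\Delta(p)$ for some $p\in\Delta$. We use the following standard properties~\cite{CS89,Mul94,SA95}.
\begin{enumerate}[label=(V\arabic*)]
\item $\VD(R)$ has $O(|R|+1)$ cells, which tile the plane, and it can be computed in polynomial time. Each cell has constant description complexity and is the closure of its connected interior.
\item Each cell $\Delta$ is defined by a set $D(\Delta)$ of $O(1)$ surfaces, each of which touches the envelope over $\Delta$. The cell belongs to $\VD(R)$ if and only if $D(\Delta)\subseteq R$ and no surface of $R$ conflicts with it. There are $n^{O(1)}$ possible cells in all.
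\item If $\Delta\in\VD(R)$ and $f\notin R$ does not conflict with $\Delta$, then by general position $f>\E_R$ on all of $\Delta$.
\end{enumerate}
Two cells are \emph{adjacent} if they share a boundary arc. The adjacency graph is planar.

\subsection{Design of the Hierarchy}\label{sub-design}

\begin{lemma}[Lipton and Tarjan~\cite{LT80}]\label{lem-separator}
Given a planar graph with $N$ vertices and $r\ge1$, one can find in $O(N\log N)$ time a set of $O(N/\sqrt r)$ vertices whose removal leaves components of at most $r$ vertices each.
\end{lemma}

Let $L=\lceil\log n\rceil$ and $b=L^\beta$, where $\beta\ge42$ is an integer constant to be fixed later. Let $n_i=n/L^i$, and let $h$ be the largest index with $n_h\ge b$. Then $h\le L/\log L$ and $b\le n_h<bL$.

We build a rooted tree of depth at most $h$. A node $v$ has a depth $d(v)$, a set of cells of $\VD(R_{d(v)})$, a \emph{domain} $A_v\subseteq\R^2$ and a \emph{list} $F_v\subseteq F$. We write $n_v=n_{d(v)}$. Every node counts as an ancestor and as a descendant of itself. We also maintain a sample $R_i$ and a set $G_i$ of \emph{active} surfaces, and we write $\E_i=\E_{R_i}$.

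Initially $R_0=\emptyset$ and $G_0=F$, and the root has domain $\R^2$ and list $F$. For $i=1,\dots,h$, \emph{stage $i$} proceeds as follows.
\begin{enumerate}
\item Put each surface of $G_{i-1}$ into $Q_i$ independently with probability $1/n_i$, and let $R_i=R_{i-1}\cup Q_i$.
\item For each node $a$ of depth $i-1$, consider the cells of $\VD(R_i)$ \emph{in} $A_a$, that is, those whose interiors lie in $A_a$. Apply Lemma~\ref{lem-separator} with $r=L^8$ to their adjacency graph, and \emph{freeze} the removed cells. Each remaining component becomes a child $v$ of $a$. Its domain $A_v$ is the union of its cells minus all cells frozen in stages $1,\dots,i$.
\item Discard from $G_{i-1}$ the surfaces of $Q_i$ and the surfaces that conflict with a newly frozen cell.
\item Discard also every surface that conflicts with cells of more than $L^2$ nodes of depth $i$. The remaining surfaces form $G_i$.
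\item For each node $v$ of depth $i$, let $F_v$ consist of the surfaces of $G_i$ that conflict with a cell of $v$.
\end{enumerate}
Let $Q_{h+1}=\emptyset$, and let $U_i$ be the open set of points that lie in no cell frozen in stages $1,\dots,i$. Table~\ref{tb-symbols} collects the notation.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|}
\hline
$L$, $b$, $n_i$ & $\lceil\log n\rceil$, the block size $L^\beta$, and the scale $n/L^i$\\
$Q_i$, $R_i$, $\E_i$ & sample of stage $i$, all samples up to stage $i$, and their lower envelope\\
$G_i$, $U_i$ & active surfaces and unfrozen part of the plane after stage $i$\\
$A_v$, $F_v$, $W_v$ & domain, list and wall of a node $v$\\
$N(u)$, $H(f)$ & nodes reached from $u$, and homes of a surface $f$ (Section~\ref{sec-homes})\\
\hline
\end{tabular}
\caption{Symbols.}\label{tb-symbols}
\end{table}

\begin{lemma}\label{lem-nested}
The following statements hold for every $i$.
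\begin{enumerate}[label=(\alph*)]
\item Every cell frozen in stages $1,\dots,i$ belongs to $\VD(R_i)$, and no surface of $G_i$ conflicts with it.
\item The domains of depth $i$ are the connected components of $U_i$, and $\overline{A_v}$ is the union of the cells of $v$.
\item If $d(v)=i$, then $F_v=\{f\in G_i: f(p)<\E_i(p)\text{ for some }p\in A_v\}$. If $a$ is the parent of $v$, then $A_v\subseteq A_a$ and $F_v\subseteq F_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $i$. A cell frozen before stage $i$ has no conflict in $G_{i-1}\supseteq Q_i$, so it belongs to $\VD(R_i)$ by (V2). Together with Step~3, this proves (a).

Every other cell of $\VD(R_i)$ has its interior in $U_{i-1}$, and hence in exactly one domain of depth $i-1$. Two adjacent such cells share a point of $U_{i-1}$, so they are in the same domain. The nodes of depth $i$ are therefore the components of the adjacency graph of all unfrozen cells of $\VD(R_i)$. The cells containing a given point of $U_i$ are all unfrozen, and walking around the point shows that they belong to one node. Thus the domains partition $U_i$ into finitely many relatively closed sets. Each domain is connected, because two adjacent unfrozen cells share a point that lies in no third cell. This proves (b).

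By continuity, a surface that conflicts with a cell passes below the envelope at an interior point of that cell. This gives the formula in (c). The inclusions follow from $U_i\subseteq U_{i-1}$, $G_i\subseteq G_{i-1}$ and $\E_i\le\E_{i-1}$.
\end{proof}

In particular, two nodes have disjoint domains unless one is an ancestor of the other. Define the \emph{wall} of a node $v$ as the set of surfaces sampled along its root path:
\[
W_v=\bigcup_{a\text{ ancestor of }v}\bigl(Q_{d(a)+1}\cap F_a\bigr).
\]
The next lemma says that the wall alone determines the envelope over the domain, and that it fences in the children.

\begin{lemma}\label{lem-wall}
Let $a$ be a node of depth $i<h$.
\begin{enumerate}[label=(\alph*)]
\item Every cell of $\VD(R_{i+1})$ in $A_a$ is a cell of $\VD(W_a)$.
\item If $w$ is a child of $a$ and $f\in G_{i+1}$, then $f\ge\E_{W_a}$ on the boundary of $A_w$.
\end{enumerate}
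\end{lemma}
\begin{proof}
Let $g\in R_{i+1}\setminus W_a$, say $g\in Q_{j+1}$ with $j\le i$, and let $a'$ be the ancestor of $a$ of depth $j$. Then $g\in G_j\setminus F_{a'}$. By (V3), $g>\E_j\ge\E_{i+1}$ on $\overline{A_{a'}}\supseteq\overline{A_a}$. So only surfaces of $W_a$ touch $\E_{i+1}$ over $\overline{A_a}$, and (a) follows from (V2).

The boundary of $A_w$ lies in $\overline{A_a}$ and is covered by cells frozen in stages $1,\dots,i+1$. On this boundary, Lemma~\ref{lem-nested}(a) gives $f\ge\E_{i+1}=\E_{W_a}$.
\end{proof}

\subsection{Structure Complexity}

We use the Chernoff bound in the following form: a sum of independent indicator variables with mean at most $\mu$ exceeds $6\mu$ with probability at most $2^{-6\mu}$.

\begin{lemma}\label{lem-sizes}
With probability $1-O(1/n)$, the following properties hold for all depths and all nodes.
\begin{enumerate}[label=(S\arabic*)]
\item $\VD(R_i)$ has $O(n/n_i)$ cells. Hence there are $O(n/n_i)$ nodes of depth $i$, and $O(n/b)$ nodes in total.
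\item For $i\geq 1$, each cell of $\VD(R_i)$ conflicts with at most $L^2n_i$ surfaces of $G_{i-1}$. Hence $|F_v|\le L^{10}n_v$.
\item $|Q_{j+1}\cap F_u|\le6L^{11}n_u/n_j$ for $d(u)\le j\le h$. Hence $|W_v|\le 6hL^{11}\le L^{12}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we condition on the stages before the sample in question is drawn. The mean of $|Q_i|$ is at most $n/n_i=L^i$, so $|Q_i|\le6L^i$ except with probability $n^{-6}$. Then $|R_i|\le12L^i$, which gives (S1).

A possible cell with more than $L^2n_i$ conflicts in $G_{i-1}$ appears in $\VD(R_i)$ only if $Q_i$ misses all of them. This has probability at most $e^{-L^2}$, and there are $n^{O(1)}$ possible cells. Since a node has at most $L^8$ cells, (S2) follows.

If $|F_u|\le L^{10}n_u$, then the mean of $|Q_{j+1}\cap F_u|$ is at most $L^{11}n_u/n_j$, a number that is at least $L^{11}$. The Chernoff bound and a union bound give (S3).
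\end{proof}

Let $\omega_i$ be the number of pairs $(f,v)$ such that $f$ survives Step~3 of stage $i$, $d(v)=i$, and $f$ conflicts with a cell of $v$. The lists of depth $i\ge1$ have total size at most $\omega_i$.

\begin{lemma}\label{lem-discard}
We have $\Ex[\omega_i]\le2Cn$ for $1\le i\le h$, and $\Ex[\,|F\setminus G_h|\,]=O(n/L)$.
\end{lemma}
\begin{proof}
For $f\in G_{i-1}$, let $\phi_f=\phi(f,R_i\setminus\{f\})$. If $f$ survives Step~3, then $\{f<\E_i\}\subseteq U_i$. Each component of this set lies in one domain of depth $i$, so $f$ contributes at most $\phi_f$ to $\omega_i$. Given the earlier stages, $\phi_f$ is independent of the event $f\in Q_i$. By~\eqref{eq-faces} and $\Ex|R_i|\le2n/n_i$,
\[
\Ex[\omega_i]\le\Ex\Bigl[\sum_{f\in G_{i-1}}\phi_f\Bigr]
=n_i\,\Ex\Bigl[\sum_{f\in Q_i}\phi_f\Bigr]\le n_i\,C\,\Ex|R_i|\le2Cn .
\]

Step~4 discards at most $\omega_i/L^2$ surfaces. Under (S1) and (S2), stage $i$ freezes $O(n/(n_iL^4))$ cells, which conflict with $O(n/L^2)$ active surfaces in total. The failure of (S1) or (S2) adds only $O(1)$ to the expectation. Summing over $h\le L$ stages and adding $\Ex|R_h|\le2n/b$ proves the second claim.
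\end{proof}

\section{Homes}\label{sec-homes}

A query will arrive at a node $u$ and will need the surfaces of $F_u$. We cannot store all the lists, so each surface will be stored only at a few nodes, its \emph{homes}. We first specify the nodes that a query at $u$ can afford to inspect. We then choose the homes greedily, and finally prove that a constant number of homes is enough for almost every surface.

\subsection{Links between Nodes}

After the hierarchy is built, draw for each $j=0,\dots,h$ a fresh sample that contains each surface of $F$ independently with probability $L^{16}/n_j$. Let $Z_j$ be the union of this sample and $Q_{j+1}$. We say that $u$ \emph{links to} $a$, written $u\to a$, if $u=a$ or if
\[
d(u)\le d(a)\quad\text{and}\quad F_u\cap F_a\cap Z_{d(a)}\ne\emptyset .
\]
For nodes of equal depth this relation is symmetric. Let $N(u)$ be the set of all descendants of the nodes to which $u$ links.

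\begin{lemma}\label{lem-links}
With probability $1-O(1/n)$, (S1)--(S3) and the following properties hold for all nodes $u$ and $a$.
\begin{enumerate}[label=(L\arabic*)]
\item If $d(u)\le d(a)$ and $|F_u\cap F_a|\ge n_a/L^{14}$, then $u\to a$.
\item The sum of $n_{a'}$ over all nodes $a'$ with $u\to a'$ is $O(L^{29}n_u)$.
\item $|F_a\cap Z_{d(a)}|\le12L^{26}$, and $O(L^{29})$ nodes link to $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a hierarchy that satisfies (S1)--(S3). The fresh sample for depth $d(a)$ misses a given set of at least $n_a/L^{14}$ surfaces with probability at most $e^{-L^2}$. A union bound over the pairs of nodes gives (L1).

By (S2), (S3) and the Chernoff bound, with probability $1-O(1/n)$ we have
\[
|F_u\cap Z_j|\le12L^{26}n_u/n_j\qquad\text{for all }u\text{ and all }j\ge d(u).
\]
By Step~4, a surface belongs to at most $L^2$ lists of each depth. So $u$ links to at most $12L^{28}n_u/n_j$ other nodes of depth $j$, and summing over the at most $L$ depths gives (L2). Taking $u=a$ and $j=d(a)$ gives $|F_a\cap Z_{d(a)}|\le12L^{26}$. Each of these surfaces belongs to at most $L^3$ lists, which gives (L3).
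\end{proof}

\subsection{Choice of Homes}

Let $M=2^{4C+1}$. Start with $H(f)=\emptyset$ for all $f\in G_h$, and visit the nodes in order of non-increasing depth. At a node $u$, do the following for every $f\in F_u\cap G_h$:
\begin{center}
if $|H(f)|<M$ and $H(f)\cap N(u)=\emptyset$, then add $u$ to $H(f)$.
\end{center}
The nodes of $H(f)$ are the \emph{homes} of $f$. We call $f$ \emph{rejected} if $|H(f)|=M$ at the end.

\begin{lemma}\label{lem-homes}
Let $f\in G_h$.
\begin{enumerate}[label=(\alph*)]
\item If $f$ is not rejected and $f\in F_u$, then $f$ has a home in $N(u)$.
\item If $u$ and $v$ are distinct homes of $f$, then $v\notin N(u)$. In particular, no home of $f$ is an ancestor of another.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds by construction, since $u\in N(u)$. For (b), suppose that $v\in N(u)$. Then $v$ was added after $u$, since otherwise $u$ would not have been added. Hence $d(v)\le d(u)$. All nodes of $N(u)$ have depth at least $d(u)$, so $d(v)=d(u)$ and $u\to v$. By symmetry $v\to u$. But then $u\in N(v)$, and $v$ would not have been added.
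\end{proof}

\subsection{Many Homes Force Many Faces}

The idea of the following proof is that the homes of a rejected surface are separated from each other by the wall of one of them, and are hidden neither by this wall nor by most other surfaces of its list. So a rejected surface contributes many faces to a suitable lower envelope.

\begin{theorem}\label{thm-faces}
If (S1)--(S3) and (L1) hold, then $O(n/L)$ surfaces are rejected.
\end{theorem}
\begin{proof}
Let $f$ be rejected. Walk down from the root, always moving to a child whose subtree contains the most homes of $f$, until a home $v$ is reached. We call $v$ the \emph{principal home} of $f$. A \emph{side branch} is a node that is not on the walk, whose parent is on the walk, and whose subtree contains a home of $f$.

A step that passes $t$ side branches divides the number of homes in the current subtree by at most $t+1\le2^t$. This number is $M$ at the start, and it is $1$ at the end by Lemma~\ref{lem-homes}(b). So there are at least $D=4C+1$ side branches. Choose $D$ of them, $w_1,\dots,w_D$. For each $t$, choose a home $u_t$ in the subtree of $w_t$ and a \emph{witness} $p_t\in A_{u_t}$ with $f(p_t)<\E_{d(u_t)}(p_t)$. By Lemma~\ref{lem-nested}(c),
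\begin{equation}\label{eq-hide}
g\in G_{d(u_t)}\ \text{ and }\ g(p_t)\le f(p_t)\quad\Longrightarrow\quad g\in F_{u_t}.
\end{equation}
We establish three properties of the witnesses.

\medskip\noindent
(i) \emph{Each witness satisfies $f(p_t)<\E_{W_v}(p_t)$.}
Let $g\in Q_{d(a)+1}\cap F_a$ for an ancestor $a$ of $v$. If $d(a)<d(u_t)$, then $g\in R_{d(u_t)}$, and $g(p_t)>f(p_t)$ by the choice of $p_t$. Now let $d(a)\ge d(u_t)$, so that $g\in G_{d(u_t)}$. If $g(p_t)\le f(p_t)$, then \eqref{eq-hide} gives $g\in F_{u_t}\cap F_a\cap Z_{d(a)}$. Then $u_t\to a$ and $v\in N(u_t)$, contrary to Lemma~\ref{lem-homes}(b).

\medskip\noindent
(ii) \emph{The witnesses lie in distinct components of $\{f<\E_{W_v}\}$.}
The parent $a$ of $w_t$ is an ancestor of $v$, so $W_a\subseteq W_v$. By Lemma~\ref{lem-wall}(b), $f\ge\E_{W_a}\ge\E_{W_v}$ on the boundary of $A_{w_t}$. Hence the component containing $p_t$ is contained in $A_{w_t}$. The domains $A_{w_1},\dots,A_{w_D}$ are pairwise disjoint.

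\medskip\noindent
(iii) \emph{For each $t$, fewer than $n_v/L^{14}$ surfaces $g\in F_v\cap G_h$ satisfy $g(p_t)\le f(p_t)$.}
By~\eqref{eq-hide}, all such surfaces lie in $F_{u_t}\cap F_v$. By Lemma~\ref{lem-homes}(b), neither of $u_t$ and $v$ links to the other. So (L1) gives $|F_{u_t}\cap F_v|<\min\{n_{u_t},n_v\}/L^{14}$.

\medskip
Now fix a node $v$, and let $Y_v\subseteq F_v\cap G_h$ be the set of rejected surfaces with principal home $v$. We claim that $|Y_v|<2n_v/L^2$. Suppose not. Form $Y'$ by taking each surface of $Y_v$ independently with probability
\[
\pi=\frac{L^{12}}{|Y_v|}\le\frac{L^{14}}{2n_v}\le1,
\]
and let $X=W_v\cup Y'$. The sets $W_v\subseteq R_h$ and $Y_v\subseteq G_h$ are disjoint.

Condition on a given $f\in Y_v$ being taken. Call a witness $p_t$ of $f$ \emph{visible} if $f(p_t)<\E_{X\setminus\{f\}}(p_t)$. By (i) and (iii), a witness fails to be visible with probability at most $\pi n_v/L^{14}\le1/2$. Since $\{f<\E_{X\setminus\{f\}}\}\subseteq\{f<\E_{W_v}\}$, property (ii) shows that the visible witnesses lie in distinct components of the former set. Therefore
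\[
\Ex\Bigl[\sum_{f\in Y'}\phi(f,X\setminus\{f\})\Bigr]\ge\pi|Y_v|\cdot\frac D2=\Bigl(2C+\frac12\Bigr)L^{12}.
\]
On the other hand, \eqref{eq-faces} and (S3) bound the left-hand side by $C(|W_v|+\Ex|Y'|)\le2CL^{12}$. This contradiction proves the claim.

By (S1), the sum of $n_v$ over the nodes of one depth is $O(n)$. The number of rejected surfaces is thus $\sum_v|Y_v|=O((h+1)n/L^2)=O(n/L)$.
\end{proof}

\begin{remark}
The set $X$ is far from a uniform sample of $F$. The proof makes essential use of the envelope bound for \emph{every} subset, which is exactly what the general setting assumes.
\end{remark}

\section{Data Structure}\label{sec-DS}

We first recall two known structures. We then form the block cover, which handles $k\ge bL$, and finally treat smaller $k$. For $x\ge1$, let $\bar x$ be the smallest power of two that is at least $x$.

\begin{lemma}[Liu~\cite{Liu18,Liu22}]\label{lem-cutting}
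For each power of two $k$ with $L\le k<2n$, there is a set $\SC_k$ of closed, downward semi-unbounded prisms of constant description complexity, whose projections tile the plane, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The expected number of prisms is $O(n/k)$.
\item The list $F_\Diamond$ of surfaces that meet a prism $\Diamond$ has size $O(k)$.
\item For every $p$ in the projection of $\Diamond$, the $k$ lowest surfaces at $p$ meet $\Diamond$ over $p$.
\end{enumerate}
All these cuttings and their lists can be computed in expected $O(n\log n)$ total time.
\end{lemma}

The time bound is that of the journal version~\cite{Liu22}. For $k=\Omega(n)$, a single prism without a top face suffices. The next lemma is semialgebraic range reporting on the parameter vectors of the surfaces.

\begin{lemma}[Agarwal et~al.~\cite{AM94,AMS13}]\label{lem-range}
There is a constant $\varepsilon\in(0,1)$ such that any $m$ surfaces of $F$ can be stored in $O(m)$ space, in expected $O(m\log m)$ time, so that for any $(p,z)$ the $\kappa$ surfaces with $f(p)\le z$ can be reported in $O(m^{1-\varepsilon}+\kappa)$ time.
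\end{lemma}

We require $\beta\ge42/\varepsilon$. The cuttings are computed independently of the hierarchy. For every cutting we keep the prisms, without their lists, and a planar point location structure~\cite{ST86}. This takes expected $\sum_kO(n/k)=O(n/L)$ space.

A query $(p,k)$ with $k<L$ is answered by finding the $L$ lowest surfaces and selecting among them, so let $L\le k\le n$. We locate $p$ in $\SC_{\bar k}$ in $O(\log n)$ time and let $z$ be the height of its prism over $p$. Only $O(k)$ surfaces satisfy $f(p)\le z$, and they include the $k$ lowest. It suffices to find $O(k)$ candidates that include the $k$ lowest surfaces. We then remove duplicates by marking and finish by linear-time selection.

\subsection{Large Values of $k$}

Let $k$ be a power of two with $bL\le k<2n$. Let $i(k)$ be the largest $i\le h$ with $n_i\ge L^2k$, or $0$ if there is no such $i$. Since $n_h<bL\le k$, we have $i(k)<h$ and $n_{i(k)}<L^3k$. Call a prism $\Diamond\in\SC_k$ \emph{bad} if $F_\Diamond\cap R_{i(k)}\ne\emptyset$. The \emph{exceptional set} $F^*$ consists of $F\setminus G_h$, the rejected surfaces, and the lists of all bad prisms for all these values of $k$.

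\begin{lemma}\label{lem-exceptional}
$\Ex|F^*|=O(n/L)$.
\end{lemma}
\begin{proof}
Lemmas~\ref{lem-discard} and~\ref{lem-links} and Theorem~\ref{thm-faces} bound the first two parts. If $i(k)=0$, no prism of $\SC_k$ is bad. Otherwise a given surface belongs to $R_{i(k)}$ with probability at most $2/n_{i(k)}\le2/(L^2k)$. Each prism of $\SC_k$ is then bad with probability $O(1/L^2)$, so the bad prisms of $\SC_k$ have lists of expected total size $O(n/L^2)$. There are $O(L)$ values of $k$.
\end{proof}

We store $F^*$ separately, in its own shallow cuttings with all their lists. If $|F^*|=O(n/L)$, this takes expected $O(n)$ space and gives the $k$ lowest exceptional surfaces (all of them if $k>|F^*|$) in $O(\log n+k)$ time.

For the other surfaces, traverse the tree in preorder, and at each node $v$ write down every $f\notin F^*$ with $v\in H(f)$. Each surface is written fewer than $M$ times. Cut the resulting sequence into \emph{blocks} of $b$ entries, the last one possibly shorter, and store each block as in Lemma~\ref{lem-range}. The entries written in the subtree of a node $a$ are consecutive. Each node $a$ stores its links, the first and last block containing an entry of its subtree, and the cells of $\VD(R_{d(a)+1})$ in $A_a$ if $d(a)<h$. Each of these cells is labeled as frozen or with its child. The lists $F_a$ are not stored. By (S1) and (L3), the total space is $O(Mn+L^{29}n/b)=O(n)$.

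\begin{theorem}[Block cover]\label{thm-cover}
Suppose that the properties in Lemma~\ref{lem-links} hold. Given a point $p$ and a power of two $k$ with $bL\le k<2n$, we can find in $O(k)$ time $O(L^{42}k/b)$ blocks that contain every non-exceptional surface among the $k$ lowest at $p$.
\end{theorem}
\begin{proof}
Let $i=i(k)$. Descend from the root to depth $i$, scanning at each node its stored cells for those that contain $p$. A node stores $O(L^{12})$ cells by Lemma~\ref{lem-wall}(a) and (S3), so the descent takes $O(L^{13})=O(k)$ time. If $p$ lies in a frozen cell, or equivalently $p\notin U_i$, we return no block. Otherwise we reach the node $u$ of depth $i$ with $p\in A_u$. We then return, for every link $u\to a$, the blocks that contain the entries of the subtree of $a$.

Let $f\notin F^*$ be one of the $k$ lowest surfaces at $p$, and let $\Diamond\in\SC_k$ be a prism over $p$. Then $f\in F_\Diamond$, so $\Diamond$ is not bad. A surface $g\in R_i$ with $g(p)\le f(p)$ would meet $\Diamond$, so $f(p)<\E_i(p)$. As $f\in G_i$, Lemma~\ref{lem-nested} gives $p\in U_i$ and $f\in F_u$. By Lemma~\ref{lem-homes}(a), $f$ has a home in $N(u)$, and so it occurs in a returned block.

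Every surface written in the subtree of $a$ belongs to $F_a$. This subtree therefore has at most $M|F_a|\le ML^{10}n_a$ entries. Since $n_a\ge b$, they occupy $O(L^{10}n_a/b)$ blocks. By (L2), the number of returned blocks, counted with repetitions, is $O(L^{39}n_u/b)=O(L^{42}k/b)$. This is $O(k)$, so they can be listed within the stated time.
\end{proof}

To answer a query with $k\ge bL$, we apply Theorem~\ref{thm-cover} to $(p,\bar k)$. In each distinct returned block, we report the surfaces with $f(p)\le z$. There are $O(k)$ such surfaces, and each is reported fewer than $M$ times. The total time is
\[
O\bigl((L^{42}k/b)\cdot b^{1-\varepsilon}+k\bigr)=O\bigl(kL^{42-\beta\varepsilon}+k\bigr)=O(k).
\]
Together with the $k$ lowest exceptional surfaces, these are the required candidates.

\subsection{Small Values of $k$}

For $L\le k<bL$ we follow Afshani and Chan~\cite{AC09} and Liu~\cite{Liu18}, but we now need only constantly many scales. Let $t_0=bL$ and $t_{j+1}=t_j^{1-\varepsilon}$, and let $J$ be the first index with $t_J\le L$. Since $t_0=L^{\beta+1}$, we have $J=O(1)$. For each $j<J$, we store every list of $\SC_{\bar t_j}$ as in Lemma~\ref{lem-range}. This takes expected $O(n)$ space in total.

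A query chooses $j<J$ with $t_{j+1}\le k\le t_j$ and locates $p$ in $\SC_{\bar t_j}$. From the list of the prism found, it reports the surfaces with $f(p)\le z$. They include the $k$ lowest, and the time is $O(\log n+t_j^{1-\varepsilon}+k)=O(\log n+k)$.

Section~\ref{sec-algorithm} bounds the preprocessing time and makes the space and query bounds hold in the worst case. We arrive at the main result.

\begin{theorem}\label{thm-main}
Let $F$ be a set of $n$ surfaces as in Section~\ref{sub-setting}. In expected $O(n\log n)$ time one can build a data structure of size $O(n)$ that reports, for any point $p$ and any $k\le n$, the $k$ lowest surfaces at $p$ in worst-case $O(\log n+k)$ time. In particular, these bounds hold for the $k$ nearest neighbors problem under general distance functions.
\end{theorem}

Following Chan~\cite{Chan00}, we can query with $k=L,2L,4L,\dots$ until a reported surface lies above a given height or all surfaces have been reported. This gives the next corollary.

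\begin{corollary}
The same data structure answers a circular range query with $\kappa$ reported sites in $O(\log n+\kappa)$ time.
\end{corollary}

\section{Construction Algorithm}\label{sec-algorithm}

We build the hierarchy, then the links and homes, and then the remaining parts. Until the end of Section~\ref{sub-time}, we assume the properties in Lemma~\ref{lem-links}. There are only $O(n/b)$ nodes, so we can spend $L^{c}$ time on each of them, for any constant $c$ that does not depend on $\beta$. Choosing $\beta$ large enough makes the total of these costs $O(n)$. This is the last requirement on $\beta$.

\subsection{Build the Hierarchy}

\begin{lemma}[Chazelle and Sharir~\cite{CS90}; see also~\cite{CEGS91}]\label{lem-location}
Any $m$ polynomials of constant degree in a constant number of variables can be preprocessed in $m^{O(1)}$ time so that, for a query point, a pointer to its sign vector in a precomputed table of size $m^{O(1)}$ is found in $O(\log m)$ time.
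\end{lemma}

In stage $i$ we draw $Q_i$ in $O(n)$ time and obtain the sets $Q_i\cap F_a$ by scanning the lists of depth $i-1$. For each node $a$ of depth $i-1$, we compute $\VD(W_a)$ and keep the cells whose interiors meet the interior of a cell of $a$. By Lemma~\ref{lem-wall}(a), these are exactly the cells of $\VD(R_i)$ in $A_a$. We then compute the separator and the children. All this takes $L^{O(1)}$ time per node.

Among the active surfaces, only those of $F_a$ can conflict with a cell in $A_a$. Conflict with a given cell is a semialgebraic condition of constant complexity on the parameters of a surface. We apply Lemma~\ref{lem-location} to the $O(L^{12})$ polynomials of these conditions. For each sign vector, we record whether it implies a conflict with a newly frozen cell, and we record the children with whose cells it implies a conflict. This again takes $L^{O(1)}$ time per node. Each surface of $F_a$ is now classified in $O(\log L)$ time.

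One pass over the classified surfaces carries out Step~3. Steps~4 and~5 then read the recorded children of the surviving surfaces, which takes $O(n+\omega_i)$ time. By Lemma~\ref{lem-discard}, a stage takes expected $O(n\log L)$ time, apart from the per-node costs. As $h\le L/\log L$, the hierarchy is built in expected $O(n\log n)$ time.

\subsection{Compute Links and Homes}

The lists have expected total size $O(nh)$. In $O(nh)$ expected time we draw the sets $Z_j$, compute the sets $F_a\cap Z_{d(a)}$, and record for each surface the at most $L^3$ nodes whose lists contain it. The links into $a$ are found by scanning these records for the surfaces of $F_a\cap Z_{d(a)}$. By (L3), this takes $O(L^{29})$ time per node.

When the greedy procedure visits a node $u$, we mark $N(u)$ by traversing the subtrees to which $u$ links. We handle each surface of $F_u$ in $O(M)=O(1)$ time and then remove the marks. A node is traversed once for every link into one of its at most $L$ ancestors. By (L3), the marking costs $O(L^{30})$ per node in total. So the links and homes take expected $O(n\log n)$ time.

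\subsection{Time Analysis}\label{sub-time}

The shallow cuttings take expected $O(n\log n)$ time by Lemma~\ref{lem-cutting}, and one scan of their lists finds the bad prisms and $F^*$. The point location structures have expected total size $O(n/L)$ and take expected $O(n)$ time. Lemma~\ref{lem-range} is applied to sets of size $L^{O(1)}$ and of expected total size $O(n)$, which takes expected $O(n\log\log n)$ time. The structure for $F^*$ takes expected $O(n\log n)$ time.

It remains to remove the probabilistic assumptions. The correctness of the answers never depends on the random choices; only the costs do. We abandon an attempt as soon as it exceeds $c\,n\log n$ steps, for a large constant $c$. We accept a completed attempt only if, with suitable constants,
\begin{enumerate}
\item the structure has size $O(n)$,
\item every node stores $O(L^{12})$ cells, and
\item the links of every node $u$ lead to $O(L^{39}n_u/b)$ blocks, counted with repetitions.
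\end{enumerate}
These conditions can be checked in $O(n)$ time once the blocks are numbered. They are all that the space and query bounds of Section~\ref{sec-DS} require.

The properties in Lemma~\ref{lem-links} hold with probability $1-O(1/n)$, and they imply the second and third conditions. We apply Markov's inequality first to $|F^*|$ and then to the running time and the size. For large enough constants, an attempt is accepted with probability at least $1/2$. The expected number of attempts is at most $2$, which completes the proof of Theorem~\ref{thm-main}.

\section{Concluding Remarks}\label{sec-conclusion}

Linear lower envelopes alone are enough for $k$ nearest neighbors queries with linear space and optimal query time, and no shallow partition theorem is needed. Several questions remain. Our preprocessing is randomized, whereas the Euclidean structure can be built deterministically in the same time~\cite{CT16}. It also uses expected $O(n\log n)$ temporary space. The constant in our space bound is exponential in the envelope constant $C$, and we do not know whether this is necessary. Finally, our structure is static. It would be interesting to use block covers to reduce the $O(n\log n)$ space of the dynamic structure in~\cite{Liu22} without slowing down its updates.

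\end{document}
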